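\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}

\title{A short proof of the many-to-one formula and the $L^2$ bound for
binary branching processes with Moran type interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cox, Horton and Villemonais introduced a branching particle system in which
a death may be followed by a resampling and a birth by a selection. They
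showed that its weighted empirical measure is an unbiased estimator of a
Feynman--Kac semigroup, and that the $L^2$ error after normalisation is of
order $N_0^{-1/2}$, where $N_0$ is the initial population size. We derive
both statements from one explicit non-negative supermartingale in discrete
time. The proof allows hard killing, needs no regularity of the paths, uses
the Markov property of the motion only at deterministic times, and gives
small explicit constants.
\end{abstract}

\section{Introduction}

In a branching process, particles reproduce and die independently, and the
many-to-one formula expresses the mean of the population through a
Feynman--Kac semigroup~\cite{HR}. In Moran's model~\cite{Moran}, every birth
is paired with a death. Particle systems of this second kind keep a fixed
size, which makes them a standard tool for approximating such
semigroups~\cite{BHM,DM,Rousset,V}.

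The \emph{binary branching model with Moran interactions} (BBMMI) of Cox,
Horton and Villemonais~\cite{CHV} contains both kinds of dynamics. After a
death, a uniformly chosen survivor may be duplicated (resampling). After a
birth, a uniformly chosen particle may be removed (selection). Let $m_T$ be
the empirical measure at time $T$, let $\Pi_T=\Pi^A_T\Pi^B_T$ be the weight
that accounts for these two operations, and let $Q$ be the Feynman--Kac
semigroup. The main result of that paper, \cite[Theorem~2.6]{CHV}, states
that
\[
\E\left[\Pi_T\, m_Tf\right]=m_0Q_Tf
\]
and bounds the $L^2$ distance between the normalisations of $m_T$ and
$m_0Q_T$. Its proof constructs one martingale for the motion, births and
deaths and another for the interactions, and decomposes the error along
them. The increments are then controlled by orthogonality, by counting the
events of each type, and by moment estimates for $\Pi^B_T$ and for the number
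of births. We know of no other proof in this generality. The later
note~\cite{CHV2}, which improves the dependence on $T$ under further
assumptions, takes the resulting variance estimate as an input.

Here we prove the theorem without these ingredients. Fix $a\in\R$ and write
$z_i=Q_{T-t}f(X^i_t)$, where $X^i_t$ is the position of particle $i$. We
expand $(\Pi_t\sum_i z_i-a)^2$ and replace each diagonal term $z_i^2$ by a
larger deterministic number. The result is affine in each $z_i$, so that
between events, when the particles move independently, it is as easy to
handle as a first moment. Moreover, resampling does not increase it on
average, so that the killings never have to be counted. It is a
supermartingale along the event times, and Fatou's lemma gives
\[
\E\left[(\Pi_T\,m_Tf-a)^2\right]\le (m_0Q_Tf-a)^2+C_{T,f}\,N_0
\qquad\text{for all }a\in\R .
\]
The many-to-one formula follows by letting $a\to\pm\infty$, and the variance
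estimate by taking $a=m_0Q_Tf$.

Several elements of the argument come from earlier work. Testing the
weighted empirical measure against $Q_{T-t}f$ is the basis of the martingale
proofs of Del Moral and Miclo~\cite{DM}, of Villemonais~\cite{V} and
of~\cite{CHV}. Separating pairs of distinct particles from the diagonal is a
familiar way to study second moments of fixed size systems,
see~\cite{CDG,DPR}. For Fleming--Viot systems with hard killing, C\'erou,
Delyon, Guyader and Rousset~\cite{CDGR} use the diagonal sum to control a
quadratic variation. Step~1 of the proof in~\cite{CHV} writes $Q_{T-t}f$ as
the conditional mean of a functional of the whole path and then integrates
out the exponential clocks; we apply that device to products over distinct
particles. Finally, the passage from the variance estimate to the normalised
bound is the one in~\cite{V,CHV}. What is new is the
function~\eqref{eq:Phi} below, and the observation that it gives the entire
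theorem. No estimate from these papers is used.

Section~\ref{sec:main} recalls the model and states the theorem.
Section~\ref{sec:ex} specialises it to Fleming--Viot systems and shows why
the branching rates must enter the bound. Section~\ref{sec:proof}, which
does not depend on Section~\ref{sec:ex}, contains the proof.

\section{Main result}\label{sec:main}

\subsection{Description of the model}

The setting is that of~\cite[Section~2.1]{CHV}. Let $X$ be a progressively
measurable Markov process on a measurable space $E\cup\partial$, with law
$\bP_x$ and expectation $\bE_x$ when started from $x$. The set $\partial$ is
disjoint from $E$ and absorbing: $X_t\in\partial$ for all
$t\ge\tau_\partial:=\inf\{t\ge0: X_t\in\partial\}$. Functions on $E$ are
extended by $0$ on $\partial$. Given bounded measurable functions
$b,\kappa:E\to\R_+$, we set $V=b-\kappa$ and, for $f:E\to\R$ bounded and
measurable,
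\[
Q_tf(x)=\bE_x\left[f(X_t)\,e^{\int_0^tV(X_v)\,\D v}\,
\ind_{t<\tau_\partial}\right].
\]
The indicator can be dropped, since $f$ vanishes on $\partial$. We use the
Markov property of $X$, with respect to its filtration $(\mathcal F_t)$,
only in the form
\begin{equation}\label{eq:markov}
\bE_x\left[f(X_T)\,e^{\int_t^TV(X_v)\,\D v}\,\Big|\,\mathcal F_t\right]
=Q_{T-t}f(X_t),\qquad 0\le t\le T\text{ deterministic}.
\end{equation}

\medskip\noindent\textbf{Assumption 1.}
We have $\bP_x(\tau_\partial=t)=0<\bP_x(\tau_\partial>t)$ whenever $x\in E$
and $0\le t<\infty$.

\medskip
A \emph{configuration} is a family $\mathbf x=(x_j)_{j\in s}$ of points of
$E\cup\partial$, indexed by a finite set $s\subset\mathbb N$. For each label
$i$ we are given measurable functions of the configuration: rates
$b^i,\kappa^i\ge0$ and probabilities $p^i,q^i\in[0,1]$, with $p^i=0$ when
$|s|=1$. The rates are bounded, and we write
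\[
\bar b=\sup_i\|b^i\|_\infty<\infty .
\]
They satisfy the balance condition
\begin{equation}\label{eq:balance}
b^i(\mathbf x)-\kappa^i(\mathbf x)=V(x_i),
\qquad \mathbf x\in E^s,\ i\in s.
\end{equation}
In particular $V\le\bar b$, so that
$\|Q_tf\|_\infty\le e^{\bar bt}\|f\|_\infty$.

The system $(X^i_t)_{i\in S_t}$ starts at time $\tau_0=0$ from $N_0\ge2$
given points of $E$, labelled $1,\dots,N_0$. If it has been built up to its
$n$th event time $\tau_n$, with $S_{\tau_n}=s$, it continues as follows.

\medskip\noindent\textbf{Evolution of the BBMMI.}
\begin{enumerate}
\item Given the past, draw independent trajectories $(Y^i_t)_{t\ge\tau_n}$,
$i\in s$, of $X$, started from the points $X^i_{\tau_n}$, and write
$Y_t=(Y^i_t)_{i\in s}$. Particle $i$ has a branching clock and a killing
clock. They ring when $\int_{\tau_n}^tb^i(Y_v)\,\D v$, respectively
$\int_{\tau_n}^t\kappa^i(Y_v)\,\D v$, reaches an exponential variable of
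mean $1$. These variables are independent of each other and of the rest.

\item The particles follow their trajectories up to the first time
$\tau_{n+1}$ at which a clock rings or a trajectory is absorbed. If this time
is finite then, by Assumption~1, almost surely only one of these things
happens, to one particle $i$. This particle \emph{branches} if its branching
clock rang. Otherwise it is \emph{killed}, by its clock (soft killing) or by
absorption (hard killing).

\item If $i$ is killed, it is removed. Then, with probability
$p^i(Y_{\tau_{n+1}})$, one of the $|s|-1$ survivors is chosen uniformly and
duplicated: this is a \emph{resampling}. If $i$ branches, it is duplicated.
Then, with probability $q^i(Y_{\tau_{n+1}})$, one of the $|s|+1$ particles is
chosen uniformly and removed: this is a \emph{selection}. A copy starts at
the position of its original and has label $1+\max s$.
\end{enumerate}
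If no further event occurs, for instance after extinction, all later event
times are infinite.

\medskip\noindent\textbf{Assumption 2.}
Almost surely, $\tau_n\to\infty$ as $n\to\infty$.

\medskip
Let $N_t=|S_t|$ and $m_t=\sum_{i\in S_t}\delta_{X^i_t}$. Denoting the
resampling times by $\rho_n$ and the selection times by $\sigma_n$, we define
the weights
\[
\Pi^A_t=\prod_{n:\,\rho_n\le t}\frac{N_{\rho_n}-1}{N_{\rho_n}},\qquad
\Pi^B_t=\prod_{n:\,\sigma_n\le t}\frac{N_{\sigma_n}+1}{N_{\sigma_n}},\qquad
\Pi_t=\Pi^A_t\,\Pi^B_t .
\]

\subsection{The many-to-one formula and the \texorpdfstring{$L^2$}{L2} bounds}

\begin{thm}\label{thm:main}
Suppose that Assumptions~1 and~2 hold. Let $T\ge0$ and let $f:E\to\R$ be
bounded and measurable. Then
\begin{align}
\E\left[\Pi_T\,m_Tf\right]&=m_0Q_Tf,\label{eq:M21}\\
\E\left[(\Pi_T\,m_Tf-m_0Q_Tf)^2\right]
&\le 2N_0\,e^{6\bar bT}\sup_{t\in[0,T]}\|Q_tf\|_\infty^2,\label{eq:var}
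\end{align}
and
\begin{equation}\label{eq:L2}
\left\|\frac{m_0Q_Tf}{m_0Q_T\ind_E}
-\frac{m_Tf}{m_T\ind_E}\,\ind_{N_T\ne0}\right\|_2
\le 2\sqrt2\;e^{4\bar bT}\,
\frac{\|f\|_\infty}{m_0Q_T\ind_E/N_0}\,\frac1{\sqrt{N_0}} .
\end{equation}
\end{thm}

\begin{rem}\label{rem:b}
In \cite[Theorem~2.6]{CHV}, the prefactor in~\eqref{eq:L2} is written
$C\exp(c\|b\|_\infty T)$. There $\|b\|_\infty$ serves as a bound on the rate
at which each particle branches (see the proof of \cite[Lemma~4.1]{CHV}), that
is, $\bar b\le\|b\|_\infty$. Thus \eqref{eq:M21} and~\eqref{eq:L2} give that
theorem, with $C=2\sqrt2$ and $c=4$. The inequality $\bar b\le\|b\|_\infty$
can always be arranged, since adding the same constant to $b$ and $\kappa$
changes neither $Q$ nor the particle system. Without it, one may take
$c=4\bar b/\|b\|_\infty$ if $\|b\|_\infty>0$. If $\|b\|_\infty=0<\bar b$, a
bound in terms of $\|b\|_\infty$ can fail, and if $\bar b=\infty$ even
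\eqref{eq:M21} can fail; see Section~\ref{sec:rates}.
\end{rem}

\begin{rem}
Inequality~\eqref{eq:var} is the estimate reached in Step~4 of the proof
in~\cite{CHV}, with $2$ in place of $152$. It is the one needed
in~\cite{CHV2}.
\end{rem}

\section{Examples}\label{sec:ex}

\subsection{Fleming--Viot systems}

Let all the rates vanish and let $p^i=\ind_{|s|\ge2}$. This is the
Fleming--Viot system with $N=N_0$ particles and hard killing, and
\eqref{eq:var} becomes
\[
\left\|\Pi_T\,\frac{m_Tf}{N}-\frac{m_0Q_Tf}{N}\right\|_2
\le\frac{\sqrt2\,\|f\|_\infty}{\sqrt N}.
\]
This inequality is proved in~\cite{V} with the constant $1+\sqrt2$, for
$f\ge0$ and a c\`adl\`ag strong Markov process.

\subsection{Critical branching and the bound on the rates}\label{sec:rates}

Let $E$ be a single point, let $X$ be constant, and take $b=\kappa=0$,
$p^i=q^i=0$ and $b^i=\kappa^i$. Then $Q_t\ind_E=1$ and $\Pi_t=1$. Along the
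event times, the population size is a simple symmetric random walk stopped
at $0$. There are therefore finitely many events, and Assumptions~1 and~2
hold.

First take $b^i=\kappa^i=1$. For $f=\ind_E$, the left-hand side
of~\eqref{eq:L2} is $\PP(N_T=0)^{1/2}$, which tends to $1$ as $T\to\infty$.
It admits no bound of the form $C/\sqrt{N_0}$, although $\|b\|_\infty=0$.

Next take $b^i=\kappa^i=i^3\,\ind_{i=\max s}$, so that each rate is bounded
but $\bar b=\infty$. Then $S_t=\{1,\dots,N_t\}$. The walk visits $n\ge1$ on
average $2\min(n,N_0)$ times, and a visit has mean duration $1/(2n^3)$. Hence
$\int_0^\infty\E[N_t]\,\D t\le N_0\sum_{n\geq1} n^{-2}<\infty$,
whereas~\eqref{eq:M21} would give $\E[N_t]=N_0$ for all $t$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $T$, $f$ and a real number $a$. In proving \eqref{eq:M21}
and~\eqref{eq:var} we may assume, by homogeneity, that
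$\sup_{t\le T}\|Q_tf\|_\infty=1$. For $t\in[0,T]$, a weight $w>0$ and a finite
family $z=(z_i)_{i\in s}$ of real numbers, set $k_t=2e^{6\bar b(T-t)}$ and
\begin{equation}\label{eq:Phi}
\begin{aligned}
\Phi_t(w,z)&=\Big(w\sum_{i}z_i-a\Big)^2+w^2\sum_{i}(k_t-z_i^2)\\
&=a^2-2aw\sum_iz_i+w^2\Big(\sum_{i\ne j}z_iz_j+k_t|s|\Big),
\end{aligned}
\end{equation}
where the last sum is over ordered pairs. By the first line, $\Phi_t\ge0$
when $z\in[-1,1]^s$. By the second, $\Phi_t$ is \emph{multi-affine} in $z$,
that is, affine in each coordinate. So is
\[
D_i(w,z):=z_i\,\frac{\partial\Phi_t}{\partial z_i}(w,z)
=2wz_i\Big(w\sum_{j\ne i}z_j-a\Big).
\]
In the first two steps we show that the non-negative sequence
\[
\Psi_n=\Phi_t\Big(\Pi_t,\big(Q_{T-t}f(X^i_t)\big)_{i\in S_t}\Big)
\Big|_{t=\tau_n\wedge T},\qquad n\ge0,
\]
is a supermartingale, and in the third we deduce the theorem. The effect of
a single event is given by the following elementary lemma, proved at the end
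of the section.

\begin{lem}\label{lem:event}
Consider a system with weight $w$ in which each particle $j\in s$ carries a
number $z_j\in[-1,1]$. Apply rule~3 of the evolution to a particle $i\in s$,
each copy inheriting the number of its original. Let $(w',z')$ be the
resulting weight and family of numbers. Then, averaging over the choices
made in that rule,
\[
\E\,\Phi_t(w',z')\le
\begin{cases}
\Phi_t(w,z)-D_i(w,z)&\text{if $i$ is killed},\\
\Phi_t(w,z)+D_i(w,z)+6k_tw^2&\text{if $i$ branches}.
\end{cases}
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\E_n$ denote expectation given the history of the system up to and
including time $\tau_n$. We claim that $\E_n\Psi_{n+1}\le\Psi_n$. If
$\tau_n\ge T$ or the system is extinct, then $\Psi_{n+1}=\Psi_n$. We may
therefore suppose that $u:=\tau_n<T$ and $s:=S_u\ne\emptyset$. Under $\E_n$,
the quantities $u$, $s$ and $w:=\Pi_u$ are constants.

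\medskip\noindent\textit{Step 1. Averaging over the next event.}
Let $Y^i$, $i\in s$, be the trajectories drawn at time $u$, let $\zeta_i$ be
their absorption times, and set
\[
\zeta=T\wedge\min_{i\in s}\zeta_i,\quad
H^i_t=Q_{T-t}f(Y^i_t),\quad
\lambda_t=\sum_{i\in s}(b^i+\kappa^i)(Y_t),\quad
L_t=e^{-\int_u^t\lambda_v\,\D v}.
\]
Condition on the trajectories. For $u<t<\zeta$, the next event is a branching
of $i$ in $\D t$ with probability $L_tb^i(Y_t)\,\D t$, and a soft killing of
$i$ in $\D t$ with probability $L_t\kappa^i(Y_t)\,\D t$. With the remaining
probability $L_\zeta$, no clock has rung by time $\zeta$. In that case
Assumption~1 leaves, almost surely, two possibilities. Either $\zeta=T$, no
event occurs in $(u,T]$, and $\Psi_{n+1}=\Phi_T(w,H_T)$. Or $\zeta<T$ and
exactly one particle $i$ is absorbed at time $\zeta$; then $H^i_\zeta=0$, so
that $D_i(w,H_\zeta)=0$. Lemma~\ref{lem:event} and the balance
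condition~\eqref{eq:balance} now give
\begin{equation}\label{eq:first}
\E_n\Psi_{n+1}\le
\E_n\left[\int_u^\zeta L_t\,G_t(H_t)\,\D t
+L_\zeta\,\Phi_\zeta(w,H_\zeta)\right],
\end{equation}
where $G_t$ is the multi-affine function
\[
G_t(z)=\lambda_t\Phi_t(w,z)+\sum_{i\in s}V(Y^i_t)D_i(w,z)
+6\bar b\,|s|\,k_tw^2 .
\]

\medskip\noindent\textit{Step 2. The right-hand side of~\eqref{eq:first}
equals $\Psi_n$.}
For $t\in[u,T]$, define the bounded variables
\[
Z^i_t=f(Y^i_T)\,e^{\int_t^TV(Y^i_v)\,\D v}.
\]
Fix $t$. Given the trajectories up to time $t$, the $Z^i_t$ are independent,
and their means are the $H^i_t$ by~\eqref{eq:markov}. Consequently
\begin{equation}\label{eq:swap}
\E_nP(H_t)=\E_nP(Z_t)
\end{equation}
for every multi-affine polynomial $P$ whose coefficients are bounded and
determined by the trajectories up to time $t$.

This allows us to replace $H$ by $Z$ in~\eqref{eq:first}. For the integral,
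use Fubini's theorem and~\eqref{eq:swap} with $P=\ind_{t<\zeta}L_tG_t$. For
the last term, there is nothing to prove on $\{\zeta=T\}$, because $H_T=Z_T$.
Up to a null set, $\{\zeta<T\}$ is the disjoint union over $j\in s$ of the
events $\{\zeta_j<T\text{ and }\zeta_i>\zeta_j\text{ for all }i\ne j\}$. To
treat the $j$th of them, condition on the whole trajectory $Y^j$. Then
$t=\zeta_j<T$ is deterministic, $H^j_t=Z^j_t=0$, and the joint law of the
other trajectories is unchanged. So \eqref{eq:swap} applies to these
trajectories, with
$P(z)=\ind_{\{\zeta_i>t\ \forall i\ne j\}}\,L_t\,\Phi_t(w,z)|_{z_j=0}$.

Whatever the regularity of the trajectories, $Z^i_t$, $L_t$ and $k_t$ are
Lipschitz functions of $t$. Their derivatives are, almost everywhere,
$-V(Y^i_t)Z^i_t$, $-\lambda_tL_t$ and $-6\bar bk_t$. By the chain rule,
\[
\frac{\D}{\D t}\big(L_t\,\Phi_t(w,Z_t)\big)=-L_t\,G_t(Z_t)
\qquad\text{for almost every }t\in[u,T].
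\]
Integrating from $u$ to $\zeta$ and using~\eqref{eq:swap} at $t=u$, we see
that the right-hand side of~\eqref{eq:first} equals
$\E_n\Phi_u(w,Z_u)=\Phi_u(w,H_u)=\Psi_n$. This proves the claim.

\medskip\noindent\textit{Step 3. Conclusion.}
Write $\Gamma=\Pi_T\,m_Tf$ and $\mu=m_0Q_Tf$. By Assumption~2, almost surely
$\tau_n\ge T$ for all large $n$, and then $\Psi_n\ge(\Gamma-a)^2$ by the first
line of~\eqref{eq:Phi}. Fatou's lemma yields
\[
\E\left[(\Gamma-a)^2\right]\le\liminf_{n\to\infty}\E\,\Psi_n\le\Psi_0
\le(\mu-a)^2+2N_0e^{6\bar bT}.
\]
Thus $\Gamma$ is square integrable and, expanding the square around $\mu$,
\[
\E\left[(\Gamma-\mu)^2\right]+2(\mu-a)\,\E[\Gamma-\mu]\le 2N_0e^{6\bar bT}.
\]
This holds for every real $a$, which forces $\E[\Gamma-\mu]=0$. Both
\eqref{eq:M21} and~\eqref{eq:var} follow.

Finally, let $f$ be any bounded measurable function and set
$r=\ind_{N_T\ne0}\,m_Tf/m_T\ind_E$. Then $|r|\le\|f\|_\infty$ and
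$m_Tf=r\,m_T\ind_E$, also when $N_T=0$. Hence
\[
m_0Q_Tf-r\,m_0Q_T\ind_E
=\big(m_0Q_Tf-\Pi_T\,m_Tf\big)
+r\,\big(\Pi_T\,m_T\ind_E-m_0Q_T\ind_E\big).
\]
By~\eqref{eq:var}, applied to $f$ and to $\ind_E$, each of the two terms on
the right has $L^2$ norm at most $\sqrt{2N_0}\,e^{4\bar bT}\|f\|_\infty$.
Dividing by $m_0Q_T\ind_E$, which is positive by Assumption~1,
gives~\eqref{eq:L2}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:event}]
Write $k=k_t\ge2$. By the second line of~\eqref{eq:Phi}, removing particle
$i$ changes $\Phi_t$ by $-D_i-kw^2\le-D_i$, and duplicating it changes
$\Phi_t$ by $D_i+(2z_i^2+k)w^2\le D_i+2kw^2$. Let $y=(y_1,\dots,y_\ell)$ be the
family obtained at this point. It remains to show that, starting from
$(w,y)$ and on average, a resampling does not increase $\Phi_t$, and a
selection increases it by at most $4kw^2$. Set
\[
\Sigma=\sum_jy_j,\qquad U=\sum_{j\ne j'}y_jy_{j'},\qquad R=U+k\ell,
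\]
so that $\Phi_t(w,y)=a^2-2aw\Sigma+w^2R$. We have
$0\le\Sigma^2\le U+\ell\le R$. Let $\Sigma'$ and $R'$ be the values of
$\Sigma$ and $R$ after the resampling or selection.

\smallskip\noindent\textbf{Resampling.}
Here $\ell\ge1$ and $w'=w\ell/(\ell+1)$. Duplicating $y_j$ adds $y_j$ to
$\Sigma$ and $2y_j\Sigma+k$ to $R$. Averaging over $j$ gives
$w'\,\E\Sigma'=w\Sigma$ and
\[
\E R'=R+\frac{2\Sigma^2}{\ell}+k\le R+\frac{2U}{\ell}+2k
=\frac{\ell+2}{\ell}\,R .
\]
Since $\ell(\ell+2)\le(\ell+1)^2$, we obtain $(w')^2\,\E R'\le w^2R$.

\smallskip\noindent\textbf{Selection.}
Here $\ell\ge2$ and $w'=w\ell/(\ell-1)\le2w$. A given particle is kept with
probability $(\ell-1)/\ell$, and a given pair with probability
$(\ell-2)/\ell$. Hence $w'\,\E\Sigma'=w\Sigma$ and
\[
\E R'=\frac{\ell-2}{\ell}\,U+k(\ell-1)=\frac{\ell-2}{\ell}\,R+k .
\]
Since $\ell(\ell-2)\le(\ell-1)^2$, we obtain $(w')^2\,\E R'\le w^2R+4kw^2$.
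\end{proof}

\end{document}
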